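\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{splitthm}{Splitting Theorem}
\newtheorem*{msthm}{Mann--Su Theorem}

\def\TSG{{\mathrm{TSG}}}
\def\cl{{\mathrm{Cl}}}
\def\Z{{\mathbb{Z}}}
\def\tG{{\widetilde{G}}}

\begin{document}

\title[Alternating groups and graphs in $3$-manifolds]
{Alternating Groups and Symmetries of Graphs in $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Flapan and Tamvakis that, in any
closed, connected, orientable, irreducible $3$-manifold $M$, some
alternating group $A_n$ fails to be the topological symmetry group of an
embedded graph. The proof does not use the geometrization of $M$, and it
shows that $n$ can be chosen to depend only on the dimension of
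$H_1(M;\Z_5)$.
\end{abstract}

\maketitle

\section{Introduction}

A flexible molecule can have symmetries that no rigid motion detects. To
record them, Simon \cite{Si} associated to a molecular graph its {\it
topological symmetry group}, made up of the automorphisms of the graph
that extend to homeomorphisms of the surrounding space. The definition
makes sense in any $3$-manifold, and one can ask which finite groups it
produces.

For abstract graphs there is no restriction on the automorphism group,
by a theorem of Frucht \cite{Fr}. For graphs in $S^3$, Flapan, Naimi,
Pommersheim, and Tamvakis \cite{FNPT} showed that $A_5$ is the only
non-abelian simple topological symmetry group. Flapan and Tamvakis
\cite[Theorem 1]{FT} then proved that every closed, connected,
orientable, irreducible $3$-manifold omits some alternating group. The
purpose of this paper is to give a simpler proof of their theorem.

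As in \cite{FT}, {\it graphs} are finite and connected, they have no
loops or multiple edges, and their embeddings are tame. For a graph
$\Gamma$ in a $3$-manifold $M$, we write $\TSG(\Gamma,M)$ for the group
of automorphisms of $\Gamma$ induced by homeomorphisms of $(M,\Gamma)$.
The orientation preserving homeomorphisms induce a subgroup
$\TSG_+(\Gamma,M)$ of index at most $2$. We set
$b(M)=\dim H_1(M;\Z_5)$, where $\Z_5=\Z/5\Z$, and prove the theorem in
the following uniform form.

\begin{thm}
\label{mainthm}
For each $b\geq 0$ there is an integer $n_0$ with the following
property. If $M$ is a closed, connected, orientable, irreducible
$3$-manifold with $b(M)\leq b$, and $n\geq n_0$, then no graph $\Gamma$
in $M$ has $\TSG(\Gamma,M)\cong A_n$.
\end{thm}

The proof in \cite{FT}, which is the only earlier one known to us, has
two halves. The first makes a simple topological symmetry group act by
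isometries on a hyperbolic piece $W$ of the exterior of a graph. The
second bounds the group by examining how $W$ sits in the geometric
decomposition of $M$. That case analysis draws on Perelman's
geometrization theorem, on the uniqueness of Seifert fibrations, and on
results about finite group actions due to Kojima, Zimmermann,
Meeks--Scott, Dinkelbach--Leeb, Kalliongis--Miller, and McCullough. The
case of a graph in a ball is settled separately, by quoting \cite{FNPT}.

We replace all of the second half by one homology count. We close up $W$
to a manifold $Y$ on which an elementary abelian $5$-subgroup still
acts, and we check that $b(Y)\leq 3b(M)$. There is no need to identify
$Y$, because a classical theorem of Mann and Su \cite{MS} bounds the
rank of such a group in terms of $b(Y)$. The sphere $S^3$ is covered by
the same argument. What this method does not recover is the bound on the
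{\it order} of every non-abelian simple topological symmetry group in $M$
\cite[Proposition 1]{FT}, which is not needed for the theorem.

Our first half follows the strategy of \cite{FNPT,FT}, which goes back
to Flapan \cite{Fl}. In particular, Lemma \ref{ball}, the idea of
contradicting simplicity with a transposition, and the construction of
the isometric action come from those papers. The removal of cut vertices
is only outlined in \cite{FT}; here it is proved in full, in a single
pass, using Bonahon's characteristic compression body \cite{Bo1}. Dehn
fillings that preserve both a finite action and the property of being a
homology sphere appear in \cite{FT} and in Flapan and Yu \cite{FY}. Our
filling is a mod $5$ version of these which works for every $M$.

\section{Proof of Theorem \ref{mainthm}}

From now on $M$ is closed, connected, oriented, and irreducible. We
allow the vertices of a graph to be colored, in which case its
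automorphisms are required to preserve the colors.

Given a graph $\Gamma\subseteq M$ with at least one edge, choose a
regular neighborhood $N(\Gamma)$ made of a ball around each vertex and a
tube along each edge. The {\it exterior} $X=\cl(M-N(\Gamma))$ has
connected boundary $F\cup P$. Here the {\it vertex surface} $F$ consists
of one planar surface on each ball, and $P$ consists of one annulus on
each tube. A {\it symmetry} of $X$ is an orientation preserving
homeomorphism of the pair $(X,F)$ which respects the colors of the
components of $F$. Every symmetry extends by coning to a homeomorphism
of $(M,\Gamma)$. Conversely, piecewise linear approximation \cite{Moi}
and the uniqueness of regular neighborhoods show that every element of
$\TSG_+(\Gamma,M)$ comes from a symmetry. The circles of $\partial F$
correspond to the ends of the edges, so we may regard $\TSG_+(\Gamma,M)$
as the group of permutations of these circles induced by symmetries.

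Recall that a non-abelian simple group $G$ has no non-trivial
homomorphism to a solvable group. In particular, if $G$ acts on a finite
set then no element acts as a transposition, and if $G$ acts on a finite
tree then it fixes a vertex.

\begin{lemma}
\label{ball}
If the exterior $X$ of $\Gamma\subseteq M$ is reducible, then $\Gamma$
has an embedding in $S^3$ with irreducible exterior such that
$\TSG_+(\Gamma,S^3)=\TSG_+(\Gamma,M)$.
\end{lemma}

\begin{proof}
An essential sphere in $X$ bounds a ball $B\subseteq M$, which must
contain $N(\Gamma)$. Glue on a ball $B'$ to form $S^3=B\cup B'$. The
exterior $X_0$ of $\Gamma$ in $S^3$ is irreducible because $\Gamma$ is
connected. Thus $X=X_0\#M$ is a sum of two irreducible manifolds, and
$\partial B$ is its only essential sphere up to isotopy. So a symmetry
of $X$ can be isotoped rel $\partial X$ to preserve $B\cap X$, and then
coned over $B'$. Conversely, a symmetry of $X_0$ can be isotoped rel
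$\partial X_0$ to be the identity on $B'$, and then extended over $M-B$
by the identity.
\end{proof}

The next lemma is a relative form of Bonahon's construction \cite{Bo1}
(compare \cite[Chapter 3]{CM}). We include the proof of the version we
need.

\begin{lemma}
\label{body}
Suppose that $X$ is irreducible. There is a union $D$ of disjoint disks
in $X$, with $\partial D\subseteq F$, such that a regular neighborhood
$C$ of $F\cup D$ and its frontier $F'$ have the following properties.
\begin{enumerate}
\item[(a)] $F'$ is incompressible in $X$ and has no closed component.
\item[(b)] If $C_v$ is a component of $C$, then every orientation
preserving homeomorphism of $F'\cap C_v$ extends to a homeomorphism of
$(C_v,F\cap C_v)$.
\item[(c)] Every symmetry of $X$ is isotopic rel $F$ to one preserving
$C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compress $F$ into $X$ for as long as possible. Since $F$ is planar, each
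compression splits a component into two components with non-empty
boundary. Hence the process stops, and it yields disks $D$ for which (a)
holds.

The dual $1$-handles join the components of $(F'\cap C_v)\times I$ in the
pattern of a tree. After sliding them, we see that $C_v$ consists of this
product, with $F'\cap C_v$ at level $0$, and a ball attached along one
disk in each component of level $1$. A homeomorphism as in (b) is
isotopic to one which permutes these disks, and the isotopy extends it
over the product. An orientation preserving homeomorphism of a union of
disjoint disks in a sphere extends over the sphere, and hence over the
ball. This proves (b).

Let $h$ be a symmetry. By (a) and irreducibility, the usual innermost
circle isotopies move $h(D)$ off $F'$. After shrinking $h(C)$ towards
$F\cup h(D)$, we have $h(C)\subseteq C-F'$. Now $h(F')$ is incompressible
in the irreducible manifold $C$, so in the same way it can be moved off
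$D$ within $C$. It then lies in the product $F'\times I$ obtained from
$C$ by deleting a thin neighborhood of $F\cup D$, and its boundary
consists of one core circle of each annulus of $\partial F'\times I$. An
incompressible surface with this boundary and no closed component is
isotopic to a level of the product \cite[Proposition 3.1]{Wa}. This
proves (c).
\end{proof}

\begin{lemma}
\label{incompress}
Let $\Gamma\subseteq M$ be an uncolored graph such that
$G=\TSG_+(\Gamma,M)$ is non-abelian and simple. Then
$G\cong\TSG_+(\Lambda,M')$ for a colored graph $\Lambda$ in $M'=M$ or
$S^3$ which has irreducible exterior and incompressible vertex surface.
\end{lemma}

\begin{proof}
By Lemma \ref{ball} we may assume that $X$ is irreducible. Take $C$ and
$F'$ from Lemma \ref{body}, and put $X'=\cl(X-C)$. The group $\tG$ of
symmetries preserving $C$ maps onto $G$, by (c).

Meridian disks of the tubes cap off each component of $F'$ to a sphere,
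which separates $M$. So we obtain a tree by taking a vertex for each
component of $C$ or $X'$ and an edge for each component of $F'$. The
annuli of $C\cap P$ match the circles of $\partial F'$ with those of
$\partial F$, and every component of $F'$ has boundary. Therefore the
action of $\tG$ on this tree factors through $G$. When a component of
$C$ or $X'$ has been specified and $S$ is a component of its frontier,
$R_S$ will denote the part of $X$ that $S$ cuts off from it.

We claim that if $G$ preserves a component $C_v$ of $C$, then it
preserves each component of $F'\cap C_v$. Otherwise some $g\in\tG$ takes
one such component $S_1$ to another one $S_2$. Use $g$ on $R_{S_1}$,
$g^{-1}$ on $R_{S_2}$, and the identity on every other $R_S$, and extend
over $C_v$ by (b). The result is an element of $\tG$ acting on the
components of $F'\cap C_v$ as a transposition, which is impossible.

Now $G$ fixes some vertex of the tree. Suppose that $G$ preserved every
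circle of $\partial F'$ lying in an invariant component of $X'$. Then, by
the claim, all neighbors of a fixed vertex would be fixed. So $G$ would
fix the whole tree and preserve every circle, which is absurd. Hence
there is an invariant component $X_1$ of $X'$ such that $G$ acts
non-trivially on the boundary circles of $F_1=F'\cap X_1$. The surface
$F_1$ is incompressible and $X_1$ is irreducible, by (a).

Adding to $X_1$ the adjacent parts of the tubes gives a submanifold of
$M$ bounded by spheres. Cap these off with balls. The resulting manifold
$M'$ is a connected summand of $M$, so it is $M$ or $S^3$. In $M'$, the
manifold $X_1$ is the exterior of a graph $\Lambda$ with vertex surface
$F_1$. Abstractly, $\Lambda$ is the connected subgraph of $\Gamma$ left
by collapsing to a point the edges which lie beyond each component of
$F_1$. Color the components of $F_1$ by their $G$-orbits. Restriction to
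$X_1$ then defines a homomorphism $G\to\TSG_+(\Lambda,M')$, which is
non-trivial and hence injective.

To see that it is onto, let $f$ be a symmetry of $X_1$. For each
component $S$ of $F_1$ choose $g_S\in\tG$ with $g_S(S)=f(S)$. By (b), the
homeomorphism $g_S^{-1}f$ of $S$ extends over the adjacent component of
$C$ so as to be the identity on the rest of its frontier. It therefore
extends over $R_S$. Composing with $g_S$ gives a homeomorphism
$R_S\to R_{f(S)}$ that agrees with $f$ on $S$. Together these maps extend
$f$ to an element of $\tG$.
\end{proof}

We shall now use two classical theorems. The first combines the
characteristic splitting of Jaco--Shalen \cite{JS} and Johannson
\cite{Jo} with Thurston's hyperbolization of pared manifolds \cite{Th}.
Its last assertion is Mostow--Prasad rigidity \cite{Mos,Pr} together with
Waldhausen's isotopy theorem \cite{Wa}. See \cite{Bo2} for a survey.

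\begin{splitthm}
Let $X$ be a compact, connected, orientable, irreducible $3$-manifold.
Let $P\subseteq\partial X$ be a non-empty union of disjoint
incompressible annuli, and suppose that $F=\cl(\partial X-P)$ is
incompressible and has no closed component. Then there is a finite union
$\Omega$ of disjoint incompressible tori and annuli, with boundary in
the interior of $F$, which every homeomorphism of $(X,F)$ preserves up to
isotopy, and which has the following property. Each component $W$ of the
complement of an open regular neighborhood of $\Omega$ has one of three
forms.
\begin{enumerate}
\item[(S)] $W$ is Seifert fibered, and $W\cap F$ is a union of vertical
annuli.
\item[(I)] $W$ is an $I$-bundle over a surface, and $W\cap F$ is the
associated $\partial I$-bundle.
\item[(H)] $W$ is obtained by truncating the cusps of a complete, finite
volume hyperbolic manifold with totally geodesic boundary. The geodesic
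part of $\partial W$ is $W\cap F$, and the rest consists of horospherical
annuli and tori. Every homeomorphism of the pair $(W,W\cap F)$ is
isotopic, through such homeomorphisms, to a unique isometry.
\end{enumerate}
\end{splitthm}

The second is a result of Smith theory \cite[Theorem 2.5]{MS}, valid in
every dimension and at every prime. We need only the following case.

\begin{msthm}
For each $\beta$ there is a number $\nu(\beta)$ such that, if $(\Z_5)^r$
acts faithfully by homeomorphisms on a closed, connected, orientable
$3$-manifold $Y$ with $b(Y)\leq\beta$, then $r\leq\nu(\beta)$.
\end{msthm}

\begin{prop}
\label{mainprop}
Let $\Gamma\subseteq M$ be an uncolored graph such that
$G=\TSG_+(\Gamma,M)$ is non-abelian and simple. Then every subgroup
$E\cong(\Z_5)^r$ of $G$ acts faithfully on a closed, connected,
orientable $3$-manifold $Y$ with $b(Y)\leq 3b(M)$.
\end{prop}

\begin{proof}
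Since $b(S^3)=0$, Lemma \ref{incompress} lets us replace $\Gamma$ by a
colored graph for which $X$ is irreducible and $F$ is incompressible. If
an annulus of $P$ were compressible, then both adjacent components of $F$
would be disks and $\Gamma$ would be a single edge. So the Splitting
Theorem applies. We call the manifolds $W$ that it provides {\it pieces},
and we call the annuli of $\cl(\partial W-F)$ the {\it sides} of $W$. Let
$\tG$ be the group of symmetries preserving the chosen neighborhood of
$\Omega$. It maps onto $G$.

\smallskip

\noindent{\bf Step 1:} We find an invariant piece $W$ whose sides are
permuted non-trivially by $G$.

\smallskip

Disks in the vertex balls cap off each annulus of $\Omega$ to a sphere,
so each of these annuli separates $X$. As $\partial X$ is connected, the
pieces that meet $F$ are the vertices of a tree $\mathcal T$ whose edges
are the annuli of $\Omega$.

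The sides which are not in $P$ meet $F$ in circles, and these cut $F$
into regions. In each planar component of $F$ the regions form a dual
tree. None of the circles bounds a disk in $F$, so the region at each
leaf contains a circle of $\partial F$. An element of $\tG$ which is
trivial in $G$ fixes all these leaves, and hence preserves every region
and every circle. Thus $G$ acts on the regions, on the sides, and on
$\mathcal T$.

The group $G$ fixes a vertex of $\mathcal T$. If it preserved every side
of every invariant piece, then it would fix all of $\mathcal T$ and
preserve every annulus of $P$. Then $G$ would have exponent at most $2$,
and would be abelian. So the required piece $W$ exists.

\smallskip

\noindent{\bf Step 2:} We show that $W$ has the form (H).

\smallskip

\noindent{\bf Case 1:} $W$ has the form (S).

\smallskip

Any two sides of $W$ are joined by a path in $\partial X$. Whenever this
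path leaves $W$ across a side, it must return across the same side. So
all the sides lie on one component of $\partial W$. This component is a
torus, around which the sides are arranged cyclically. Hence $G$ permutes
them through a dihedral group, and so trivially. This contradicts Step 1.

\smallskip

\noindent{\bf Case 2:} $W$ has the form (I).

\smallskip

Choose $g\in\tG$ taking a side $A_1$ of $W$ to a different side $A_2$.
Join the corresponding boundary circles $c_1$ and $c_2$ of the base
surface by an embedded arc $\alpha$, and let $Q$ be a regular neighborhood
of $c_1\cup\alpha\cup c_2$. Then $Q$ is a pair of pants, and the bundle
over it is a product $Q\times I$ because $W$ is orientable. We can arrange
that $g(c_1\times\{0\})=c_2\times\{0\}$. If the base is orientable this is
automatic, since $W\cap F$ then consists of two regions, which $G$ cannot
exchange. If the base is non-orientable, we reroute $\alpha$ through a
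cross-cap when necessary.

A half twist of $Q$ exchanges $c_1$ and $c_2$ and is the identity on the
third boundary circle. Multiply it by the identity of $I$ and extend by
the identity to obtain a homeomorphism $\tau$ of $W$. An orientation
preserving homeomorphism of an annulus which preserves each boundary
circle is isotopic to the identity. So, after an isotopy near
$A_1\cup A_2$, we have $\tau=g$ on $A_1$ and $\tau=g^{-1}$ on $A_2$.

For each side $A$, let $R_A$ be the part of $X$ that $A$ cuts off from
$W$, with $R_A=A$ if $A\subseteq P$. Extend $\tau$ by $g$ on $R_{A_1}$,
by $g^{-1}$ on $R_{A_2}$, and by the identity on every other $R_A$. The
extension respects colors, because it preserves each component of $F$
that meets $W$, and every other component lies in a single $R_A$. It is
thus an element of $\tG$ acting on the sides of $W$ as a transposition.
This is impossible.

\smallskip

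\noindent{\bf Step 3:} We show that $G$ acts faithfully on $W$ by
isometries.

\smallskip

For $h\in\tG$, let $\bar h$ be the isometry isotopic to $h|W$. By
uniqueness, $h\mapsto\bar h$ is a homomorphism. If $h$ is trivial in $G$,
then by Step 1 the isometry $\bar h$ preserves a component $J$ of
$W\cap F$ and each of its boundary circles. Now $J$ is a truncated
hyperbolic sphere with at least three cusps, and a conformal automorphism
of the sphere fixing three points is the identity. So $\bar h$ fixes $J$
pointwise, and hence is the identity. Thus the homomorphism factors
through $G$. The resulting action is non-trivial by Step 1, and so it is
faithful.

\smallskip

\noindent{\bf Step 4:} We extend the action of $E$ to a closed manifold
$Y$.

\smallskip

Homology now has coefficients in $\Z_5$ unless otherwise indicated. We use
the standard consequence of duality that, for a compact orientable
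$3$-manifold $U$, the kernel of $H_1(\partial U)\to H_1(U)$ has half the
dimension of $H_1(\partial U)$.

Put $Z=\cl(M-W)$. A horospherical torus $T\subseteq\partial W$ that
separates $M$ is the whole boundary of a component of $Z$. In this case
the kernel of $H_1(T)\to H_1(Z)$ is a line $\ell_T$. Each $h\in\tG$
extends to $M$, and $\bar h$ acts on $H_1(\partial W)$ as $h$ does. Hence
$E$ permutes the separating tori and their lines.

Pick one torus $T$ from each $E$-orbit of horospherical tori, and choose
a slope on it. If $T$ separates $M$, we choose a slope whose class mod $5$
spans $\ell_T$; otherwise any slope will do. The stabilizer of $T$ in $E$
acts trivially on $H_1(T;\Z)$, because $\mathrm{GL}_2(\Z)$ has no element
of order $5$. We can therefore transport the chosen slope consistently to
the rest of the orbit.

Foliate each of these flat tori by closed geodesics of its slope, and
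foliate each side of $W$ by closed geodesics parallel to its boundary.
The group $E$ permutes the leaves. Coning off every leaf attaches a solid
torus to each torus and a $2$-handle to each side. Since $W\cap F$ is
planar, the boundary that remains is a union of spheres, and we cone off
each of these as well. We obtain a closed, connected, orientable
$3$-manifold $Y$, and the action of $E$ extends over all the cones.

\smallskip

\noindent{\bf Step 5:} We show that $b(Y)\leq 3b(M)$.

\smallskip

Let $K$ and $L$ be the kernels of the maps from $H_1(\partial W)$ to
$H_1(Z)$ and to $H_1(\cl(Y-W))$ respectively. Both are half dimensional,
so $\dim K=\dim L$. Write $i:H_1(\partial W)\to H_1(W)$ for the map
induced by inclusion. Since $Y$ is built from $W$ by attaching
$2$-handles along leaves and then $3$-handles, $L$ is spanned by the
leaves and $H_1(Y)\cong H_1(W)/i(L)$. By the Mayer--Vietoris sequence,
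$H_1(W)/i(K)$ embeds in $H_1(M)$.

A leaf in a side is parallel to a circle in $F$, which bounds a disk in a
vertex ball. So its class lies in $K$. The class of a leaf in a separating
torus lies in $K$ by our choice of slope. Thus, if $m$ is the number of
non-separating horospherical tori,
$$
\dim K/(K\cap L)=\dim L/(K\cap L)\leq m.
$$
It follows that
$$
b(Y)\leq \dim H_1(W)/i(K\cap L)\leq \dim H_1(W)/i(K)+m\leq b(M)+m.
$$

Finally, let the components of $Z$ have $k_1,\dots,k_s$ boundary
components. The graph dual to the decomposition $M=W\cup Z$ has first
Betti number $\sum(k_j-1)$, and $H_1(M)$ maps onto its first homology. A
non-separating torus lies on a component with $k_j\geq 2$. Hence
$$
m\leq\sum_{k_j\geq 2}k_j\leq 2\sum_j(k_j-1)\leq 2b(M),
$$
and so $b(Y)\leq 3b(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose a positive integer $r>\nu(3b)$, and let $n_0=5r$. Suppose that
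$b(M)\leq b$ and that $\TSG(\Gamma,M)\cong A_n$ with $n\geq n_0$. The
group $A_n$ is non-abelian and simple, so it has no subgroup of index $2$,
and $\TSG_+(\Gamma,M)\cong A_n$ too. It contains a copy of $(\Z_5)^r$,
generated by $r$ disjoint $5$-cycles. By Proposition \ref{mainprop}, this
subgroup acts faithfully on a closed, connected, orientable $3$-manifold
$Y$ with $b(Y)\leq 3b$. This contradicts the Mann--Su Theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo1} F. Bonahon, {\it Cobordism of automorphisms of surfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 237--270.

\bibitem{Bo2} F. Bonahon, {\it Geometric structures on $3$-manifolds},
Handbook of Geometric Topology, North-Holland, 2002, 93--164.

\bibitem{CM} R. Canary and D. McCullough, {\it Homotopy equivalences of
$3$-manifolds and deformation theory of Kleinian groups}, Mem. Amer.
Math. Soc. {\bf 172} (2004), no. 812.

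\bibitem{Fl} E. Flapan, {\it Rigidity of graph symmetries in the
$3$-sphere}, J. Knot Theory Ramifications {\bf 4} (1995), 373--388.

\bibitem{FNPT} E. Flapan, R. Naimi, J. Pommersheim, and H. Tamvakis,
{\it Topological symmetry groups of graphs embedded in the $3$-sphere},
Comment. Math. Helv. {\bf 80} (2005), 317--354.

\bibitem{FT} E. Flapan and H. Tamvakis, {\it Topological symmetry groups
of graphs in $3$-manifolds}, Proc. Amer. Math. Soc. {\bf 141} (2013),
1423--1436; arXiv:1108.2880.

\bibitem{FY} E. Flapan and S. Yu, {\it Symmetries of spatial graphs in
$3$-manifolds}, arXiv:1907.03130.

\bibitem{Fr} R. Frucht, {\it Herstellung von Graphen mit vorgegebener
abstrakter Gruppe}, Compositio Math. {\bf 6} (1938), 239--250.

\bibitem{JS} W. Jaco and P. Shalen, {\it Seifert fibered spaces in
$3$-manifolds}, Mem. Amer. Math. Soc. {\bf 21} (1979), no. 220.

\bibitem{Jo} K. Johannson, {\it Homotopy equivalences of $3$-manifolds
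with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{MS} L. N. Mann and J. C. Su, {\it Actions of elementary
$p$-groups on manifolds}, Trans. Amer. Math. Soc. {\bf 106} (1963),
115--126.

\bibitem{Moi} E. Moise, {\it Geometric topology in dimensions $2$ and
$3$}, Graduate Texts in Math. 47, Springer, 1977.

\bibitem{Mos} G. D. Mostow, {\it Strong rigidity of locally symmetric
spaces}, Ann. of Math. Studies 78, Princeton Univ. Press, 1973.

\bibitem{Pr} G. Prasad, {\it Strong rigidity of $\mathbb{Q}$-rank $1$
lattices}, Invent. Math. {\bf 21} (1973), 255--286.

\bibitem{Si} J. Simon, {\it Topological chirality of certain molecules},
Topology {\bf 25} (1986), 229--235.

\bibitem{Th} W. Thurston, {\it Three-dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) {\bf 6}
(1982), 357--381.

\bibitem{Wa} F. Waldhausen, {\it On irreducible $3$-manifolds which are
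sufficiently large}, Ann. of Math. (2) {\bf 87} (1968), 56--88.

\end{thebibliography}

\end{document}
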